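# Liouville tori of the Sutherland and compactified Ruijsenaars–Schneider systems in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we study the microscopic particle statistics on an individual Liouville torus as the number of particles tends to infinity. We treat the trigonometric Sutherland system and the compactified Ruijsenaars–Schneider (RS) system, whose Hamiltonians are

$$
H_{\rm S}=\frac12\sum_{j=1}^np_j^2+\sum_{j<k}\frac{y^2}{4\sin^2\frac{q_j-q_k}2},\qquad
H_{\rm R}=\sum_{j=1}^n\cos p_j\prod_{k\ne j}\bigg[1-\frac{\sin^2y}{\sin^2\frac{q_j-q_k}2}\bigg]^{1/2}.
$$

The coupling is $y=\pi a/n$ with fixed $0<a<1$. We prove that the local statistics converge along every sequence of tori whose actions have a positive, unsaturated limiting density on a bounded interval. The limit depends only on this density. As a consequence, we obtain the level statistics predicted by Bogomolny, Giraud and Schmit for the RS random matrix ensemble.

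Two questions motivate this work.

The first is the equivalence of ensembles. Time averages in an integrable system are averages over a single Liouville torus, provided the torus is non-resonant [18]. Thermodynamic calculations use generalised Gibbs ensembles instead [17]. Concentration of measure does not justify this replacement, because it says nothing about a prescribed torus. For our systems the interaction also has long range.

The second question comes from the use of action-angle duality in random matrix theory, an application mentioned in Görbe's thesis [9]. The *RS ensemble* consists of the unitary matrices

$$
\mathcal M_{jk}=\frac{e^{i\theta_j}}{n}\,\frac{1-e^{2\pi ia}}{1-e^{2\pi i(j-k+a)/n}},\qquad j,k=1,\dots,n,
\tag{0.1}
$$

with independent uniform phases $\theta_j$. It is a standard model of critical, or intermediate, spectral statistics [2]. Bogomolny, Giraud and Schmit [3, 4] deduced from Ruijsenaars's duality [16] that the RS Lax matrix with *random* positions has the limiting spacing density

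$$
P(s)=\frac1{1-a}\exp\Big(-\frac{s-a}{1-a}\Big)\quad(s>a),\qquad P(s)=0\quad(s<a).
\tag{0.2}
$$

The matrix (0.1) is the Lax matrix at *equally spaced* positions. They found numerically that it obeys the same law, and noted in [4] that they had no proof of this insensitivity to the positions. By self-duality, (0.1) describes one particular Liouville torus, so the second question is a case of the first.

Our main result is Theorem 5.1. It states that torus averages of local observables are Hölder continuous in the actions, uniformly in $n$. The thermodynamic limit (Theorem 6.1), the equivalence of ensembles (Corollary 6.2) and the law (0.2) for the matrices (0.1) (Theorem 6.3) follow from it.

The paper is organised as follows. Section 1 describes the tori and writes the characteristic polynomial of the Lax matrix as an Ising partition function. Section 2 derives the identities that encode integrability. Sections 3 and 4 bound the response of a torus average to a change of one Ising coupling. Section 5 sums these responses along a path of tori. Section 6 contains the applications, and Section 7 discusses what remains open. A decoupling inequality is proved in the Appendix.

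## 1. Description of the tori

### 1.1 Action-angle duality

We treat both systems together. Put $\mathsf s(x)=x$ in the Sutherland case (S) and $\mathsf s(x)=\sin x$ in the RS case (R). With the convention $x_{j+n}=x_j+\pi$, let

$$
\mathcal A_n=\{x\in\mathbb R^n\mid x_{j+1}-x_j\ge y\ \text{ for all }j\}.
$$

We call the intervals $[x_j,x_j+y]$ *rods*. For $x$ in the interior of $\mathcal A_n$ define

$$
L(x,\theta)=\operatorname{diag}(e^{i\theta})\,U,\qquad
U_{jk}=\frac{\mathsf s(y)\,(W_j^+W_k^-)^{1/2}}{\mathsf s(x_j-x_k+y)},\qquad
W_j^\pm=\prod_{l\ne j}\frac{\mathsf s(x_j-x_l\pm y)}{\mathsf s(x_j-x_l)}.
$$

The matrix $U$ is orthogonal and extends continuously to $\mathcal A_n$. The following facts are due to Ruijsenaars [16]. Proofs by Hamiltonian reduction are given in [5, 6], and the compact case is also described in [9, Chapter 5].

* In case (S), the pair $(x,\theta)$ gives action-angle variables for $H_{\rm S}=\frac12\sum x_j^2$. Up to sign conventions, the eigenvalues of $L(x,\theta)$ are the particle positions $e^{iq_k}$.
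* In case (R), and for $\sum\theta_j=0$, the matrix $L$ is conjugate to the Lax matrix of the centre-of-mass RS system with positions $x$ and momenta $\theta$. The completed phase space is $\mathbb{CP}^{n-1}$. The halves $\xi_k$ of the gaps between consecutive eigenphases of $L$ form a toric moment map, whose image is the simplex $\{\xi_k\ge y,\ \sum\xi_k=\pi\}$. By self-duality, $(x,\theta)$ can also be read as action-angle variables, and the eigenvalues of $L$ as positions.

From now on $\theta$ is uniformly distributed on the $n$-torus, and $\mathbb E$ denotes the average over $\theta$. In particular, the centre of mass is uniformly distributed.

Cauchy's determinant formula gives

$$
\tau_x(w):=\det\big(1-\operatorname{diag}(w)U\big)=\sum_{J\subset\{1,\dots,n\}}\ \prod_{j\in J}(-w_j)\prod_{j\in J,\,k\notin J}c_{jk},
\qquad c_{jk}=\Big[1-\frac{\mathsf s(y)^2}{\mathsf s(x_j-x_k)^2}\Big]^{1/2}.
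\tag{1.1}
$$

This is an instance of the known correspondence between soliton tau functions and Ising chains [13].

### 1.2 Local observables

A *test function* is a bounded Lipschitz function on $\mathbb R$. In case (R) we also require it to be $\pi$-periodic. For a real test function $v$, consider the point process

$$
\mathcal X_n[v]=\Big\{\lambda\in\mathbb R\ \Big|\ e^{2\pi i\lambda/n}\in\operatorname{Spec}L\big(x,\theta+\tfrac{2\pi}nv(x)\big)\Big\},
$$

where $v(x)=(v(x_1),\dots,v(x_n))$. It is stationary and has intensity $1$.

The Hamiltonian $\sum_jG(x_j)$ moves $\theta_j$ with velocity $G'(x_j)$. Hence $\mathcal X_n[tG']$ is the particle configuration at time $2\pi t/n$, measured in units of the mean spacing. The joint law of the processes $\mathcal X_n[v]$ describes the microscopic motion under all these commuting flows.

For a complex test function $\zeta$ with $\inf\operatorname{Im}\zeta>0$, put

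$$
T[\zeta]=\tau_x(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n),\qquad z_j=e^{2\pi i\zeta(x_j)/n}.
\tag{1.2}
$$

Fix such functions $\zeta_0,\dots,\zeta_m$, and a bounded $\Phi\in C^2(\mathbb R^m)$ with bounded first and second derivatives. The torus average of the corresponding *local observable* is

$$
F_n(x)=\mathbb E\,\Phi\Big(\log\Big|\frac{T[\zeta_1]}{T[\zeta_0]}\Big|,\dots,\log\Big|\frac{T[\zeta_m]}{T[\zeta_0]}\Big|\Big).
\tag{1.3}
$$

It is continuous on $\mathcal A_n$. We shall see in Section 6 that these averages control the processes $\mathcal X_n[v]$.

Below, constants $C$ and implied constants may depend on $a$, $\Phi$, the $\zeta_k$ and other fixed parameters. They never depend on $n$, $x$ or $\theta$.

The next lemma is proved in the Appendix. It is a variant of the decoupling lemmas of localisation theory [1, 10]. What matters for us is that the constant $k_p$ tends to $1$.

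**Lemma 1.1.** *Let $P\neq0$ be a polynomial of degree at most one in each variable, and let $w$ be uniform on the torus. For $0<p\le\frac12$ and complex numbers $\mu_j$,*

$$
\mathbb E\,\bigg|\frac{e^{-\sum\mu_j/2}\,P(e^{\mu_1}w_1,e^{\mu_2}w_2,\dots)}{P(w)}\bigg|^p
\le\exp\Big(\frac{p\,k_p}2\sum_j|\operatorname{Re}\mu_j|+C_p\sum_j|\operatorname{Im}\mu_j|\Big).
$$

*The constants $k_p$ and $C_p$ depend only on $p$, and $k_p\to1$ as $p\to0$.*

Through (1.1), we may regard $F_n$ as a function of the independent variables $c_{jk}$ and $\zeta_k(x_j)$.

**Corollary 1.2.** *The logarithms in (1.3) are bounded in $L^1$, uniformly in $n$ and $x$. At fixed $c_{jk}$, the function $F_n$ is Lipschitz in the values $\zeta_k(x_j)$ with respect to the maximum norm, uniformly in $n$.*

*Proof.* For the first claim, apply Lemma 1.1 to each ratio and to its inverse. Here $\sum|\mu_j|\le C$.

For the second claim, add $sv_j$ to $\zeta(x_j)$, where $|v_j|\le1$. The resulting change of $\log|T|$ is harmonic in $s$ on a disc of fixed radius. By Lemma 1.1 it is bounded in $L^1$ for each $s$ in that disc. Hence its gradient at $s=0$ is bounded in $L^1$. ∎

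Our main task is therefore to estimate $\partial F_n/\partial c_{jk}$.

## 2. Algebraic properties of the Lax matrix

In Sections 2–4 we fix an interior point $x$ and two rods, which we relabel as $1$ and $2$. Their distance is $d=|x_1-x_2|>y$, measured on $\mathbb R/\pi\mathbb Z$ in case (R).

We translate $x$ and the test functions so that $|x_1|\le y$. In case (R) we can also arrange that no rod contains $\pi/2$ modulo $\pi$, and we choose all rods inside $(-\pi/2,\pi/2)$. Put

$$
(\alpha_j,\beta_j)=(x_j,\ x_j+y)\quad\text{in case (S)},\qquad
(\alpha_j,\beta_j)=(\tan x_j,\ \tan(x_j+y))\quad\text{in case (R)}.
$$

The intervals $[\alpha_j,\beta_j]$ are disjoint, and their lengths are at least $y$. Hence there are numbers $A_j,B_j>0$ with

$$
R(u):=\prod_j\frac{u-\beta_j}{u-\alpha_j}=1-\sum_j\frac{A_j}{u-\alpha_j},\qquad
\frac1{R(u)}=1+\sum_j\frac{B_j}{u-\beta_j}.
$$

In both cases $c_{jk}^2$ equals the cross-ratio

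$$
\frac{(\alpha_j-\beta_k)(\beta_j-\alpha_k)}{(\alpha_j-\alpha_k)(\beta_j-\beta_k)}.
$$

Therefore (1.1) remains valid with $U_{jk}=\sqrt{B_jA_k}/(\beta_j-\alpha_k)$. We use this matrix from now on.

For $\psi\in\mathbb C^n$ write $\psi'=U\psi$, and define

$$
f_\psi(u)=\sum_k\frac{\sqrt{A_k}\,\psi_k}{u-\alpha_k},\qquad
h_\psi(u)=\frac{|u f_\psi(u)|}{|R(u)|^{1/2}},\qquad
\chi_u(t)=\frac{ut}{u-t}.
$$

We allow $u=\infty$, in which case $\chi_\infty(t)=t$. Since $f_\psi(\beta_j)=\psi'_j/\sqrt{B_j}$, comparing residues gives

$$
\frac{f_\varphi(u)\overline{f_\psi(\bar u)}}{R(u)}
=\sum_j\frac{\varphi'_j\bar\psi'_j}{u-\beta_j}-\sum_j\frac{\varphi_j\bar\psi_j}{u-\alpha_j}.
\tag{2.1}
$$

At $u=\infty$, the coefficient of $u^{-1}$ expresses the unitarity of $U$. In case (S) the coefficient of $u^{-2}$ is the moment map equation of Kazhdan, Kostant and Sternberg [11].

Now fix $\theta_3,\dots,\theta_n$. For $z\in\mathbb C^n$, call $\psi$ a *$z$-solution* if

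$$
\psi_j=e^{i\theta_j}z_j\psi'_j\qquad\text{for all }j\ge3.
$$

Its *boundary vector* is $Y_\psi=(\eta,\eta')\in\mathbb C^2\oplus\mathbb C^2$, where $\eta=(\psi_1,\psi_2)$ and $\eta'=(z_1\psi_1',z_2\psi_2')$. On $\mathbb C^2\oplus\mathbb C^2$ introduce

$$
[Y,\tilde Y]_j=\eta_j\bar{\tilde\eta}_j-\eta'_j\bar{\tilde\eta}'_j,\qquad
[\cdot,\cdot]=[\cdot,\cdot]_1+[\cdot,\cdot]_2,\qquad
\sigma=\sigma_3\oplus\sigma_3,
$$

where $\sigma_3=\operatorname{diag}(1,-1)$. The symbol $\perp$ refers to the form $[\cdot,\cdot]$.

**Lemma 2.1.** *Let $\varphi$ be a $\tilde z$-solution and $\psi$ a $z$-solution. For non-real $u$, and for $u=\infty$,*

$$
[Y_\varphi,Y_\psi]=\sum_{j=1}^n(1-\tilde z_j\bar z_j)\,\varphi'_j\bar\psi'_j,
\tag{2.2}
$$

$$
\Big|\sum_{j=1}^n\big(\chi_u(\beta_j)-\tilde z_j\bar z_j\chi_u(\alpha_j)\big)\varphi'_j\bar\psi'_j-\sum_{j=1,2}\chi_u(\alpha_j)[Y_\varphi,Y_\psi]_j\Big|=h_\varphi(u)\,h_\psi(\bar u).
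\tag{2.3}
$$

*Proof.* The difference $\varphi_j\bar\psi_j-\tilde z_j\bar z_j\varphi'_j\bar\psi'_j$ vanishes for $j\ge3$. For $j=1,2$ it equals $[Y_\varphi,Y_\psi]_j$. Now use unitarity, (2.1) and the identity $\chi_u(t)=u^2/(u-t)-u$. ∎

Suppose that all $|z_j|<1$. Then a $z$-solution exists and is unique for each $\eta$. The boundary vectors form the graph $\Lambda(z)$ of a $2\times2$ matrix $S(z)$, which is holomorphic in $z$. By (2.2), $S(z)$ is a strict contraction.

The same identity shows that the boundary vectors of the $1/\bar z$-solutions lie in $\Lambda(z)^\perp$, and that they determine these solutions. Counting dimensions, we see that they fill $\Lambda(z)^\perp$.

The Schur complement formula gives

$$
\tau_x(e^{i\theta}z)=\tau'(z)\Big(1-e^{i\theta_1}S_{11}(z)-e^{i\theta_2}S_{22}(z)+e^{i(\theta_1+\theta_2)}\det S(z)\Big),
\tag{2.4}
$$

where $\tau'$ does not involve $\theta_1$ or $\theta_2$. By (1.1), the coupling $c_{12}$ enters only as a factor of the two middle terms.

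We also record a crude bound. The Lee–Yang theorem [12] says that (1.1) has no zeros in the open unit polydisc whenever all $c_{jk}\in[-1,1]$. Apply it with $c_{12}$ replaced by $1$, and scale $w_1,w_2$ by a common factor. This shows that the sum of the two middle terms in (2.4) has modulus at most $2c_{12}$.

Since $S(0)=0$, the Schwarz lemma gives $\|S(z)\|\le\max|z_j|$. So at the points (1.2) the bracket in (2.4) has modulus at least $1/(Cn^2)$. Therefore

$$
|\partial F_n/\partial c_{12}|\le Cn^2.
\tag{2.5}
$$

## 3. Averaging over two angles

Let $z^{(k)}$ be the point (1.2) belonging to $\zeta_k$. Write $S_k=S(z^{(k)})$ and $\Lambda_k=\Lambda(z^{(k)})$.

Let $\mathcal D$ be the result of applying $c_{12}\,\partial/\partial c_{12}$ to the average of the observable over $\theta_1,\theta_2$. Thus

$$
c_{12}\frac{\partial F_n}{\partial c_{12}}=\mathbb E\,\mathcal D.
$$

Averaging over two sites, with the others frozen, is familiar from Minami's estimate [14].

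We equip $\mathbb C^4$ with the Euclidean norm for which $\Lambda_0$ and $\Lambda_0^\perp$ are orthogonal and $\|Y\|^2=|[Y,Y]|$ on each of them. Put

$$
K=\|\sigma\|\ge1.
$$

**Proposition 3.1.** *(i) We have $|\mathcal D|\le C/K$.*

*(ii) Let $\Xi$ satisfy $\|\Xi\|=1$ and $[\Xi,\Xi]=0$. For $k=0,\dots,m$, let $G_k$ be the exponential of a complex multiple of $\sigma$, with $\|G_k^{\pm1}\|\le M$. Suppose that*

$$
|[\Xi,Y]|\le\gamma\|Y\|\qquad\text{for all }Y\in G_k\Lambda_k\cup(G_k\Lambda_k)^\perp\text{ and all }k.
$$

*Then $|\mathcal D|\le C\gamma^2M^8/K$.*

*Proof.* **Step 1: coordinates.** Write $-e^{i\theta_{1}}=we^{i\phi}$ and $-e^{i\theta_2}=we^{-i\phi}$, with $w$ and $\phi$ independent and uniform. For the moment fix $\phi$, and absorb $e^{i\phi\sigma_3}$ into $\eta'$ and into the $S_k$. This substitution preserves $[\cdot,\cdot]$ and commutes with $\sigma$, so it changes neither $K$ nor the hypotheses. The same holds for a scalar phase, which only rotates $w$.

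In a suitable orthonormal basis of $\mathbb C^2$ we may therefore write

$$
S_0=Vs,\qquad V=\begin{pmatrix}u&v\\-\bar v&\bar u\end{pmatrix}\in\mathrm{SU}(2),\qquad s=\operatorname{diag}(s_1,s_2),\quad0\le s_1\le s_2<1.
$$

Put $\nu_l=1-s_l^2$ and $D=(1-s^2)^{1/2}$. Introduce coordinates $(\xi,\xi')$ by

$$
\eta=D^{-1}(\xi+s\xi'),\qquad\eta'=VD^{-1}(s\xi+\xi').
\tag{3.1}
$$

Then $[Y,Y]=|\xi|^2-|\xi'|^2$ and $\|Y\|^2=|\xi|^2+|\xi'|^2$.

The plane $\Lambda_k$ is a graph $\xi'=Z_k\xi$, with $Z_0=0$. The hyperbolic distances between $z_j^{(k)}$ and $z_j^{(0)}$ are bounded. The Schwarz lemma on the polydisc therefore gives $\|Z_k\|\le\varrho$ for a constant $\varrho<1$.

Put $b_k=\operatorname{tr}S_k$, $\Delta_k=\det S_k$ and

$$
p_k=1+cwb_k+w^2\Delta_k.
$$

By (2.4), the operator $c_{12}\,\partial/\partial c_{12}$ is the $c$-derivative at $c=1$.

The plane $\eta+w\eta'=0$ is null, so it has the form $\xi=-W\xi'$ with $W$ unitary. At $c=1$ this gives

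$$
\frac{p_k}{p_0}=\frac{\det(1+WZ_k)}{\det(1+sZ_k)}.
$$

These ratios stay in a fixed compact subset of $\mathbb C\setminus\{0\}$. After inserting a cut-off, we may write the observable near $c=1$ as $\Psi(p_1/p_0,\dots,p_m/p_0)$, with $\|\Psi\|_{C^2(\mathbb C^m)}\le C$. The factors $\tau'$ only translate the arguments of $\Phi$.

**Step 2: the average over $w$.** Define $\kappa$ by $b_0=\bar\kappa+\kappa\Delta_0$. Explicitly,

$$
\kappa=\frac{s_2\nu_1u+s_1\nu_2\bar u}{1-\Delta_0^2},\qquad\Delta_0=s_1s_2,
$$

and $|\kappa|\le(s_1+s_2)/(1+s_1s_2)<1$. Put

$$
\Gamma^2=1-|\kappa|^2,\qquad E_k=b_k-\bar\kappa-\kappa\Delta_k.
$$

Write $w+c\kappa=c\,\omega/t$, with $t$ real and $\omega$ on the upper unit half-circle. Then

$$
\frac{p_k}{p_0}=\frac{\bar\omega+\omega\Delta_k+tE_k}{\bar\omega+\omega\Delta_0}.
\tag{3.2}
$$

Denote the resulting function of $t$ by $\Psi_\omega(t)$. Given $\omega$, the variable $t$ is one of the two roots $t_-<0<t_+$ of

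$$
t^2=q\big(1-2t\operatorname{Re}(\kappa\bar\omega)\big),\qquad q=\frac{c^2}{1-c^2|\kappa|^2}.
$$

Use polar coordinates about the origin, which lies inside the circle traced by $w+c\kappa$. They show that $\omega$ is uniform and that the two roots have conditional probabilities proportional to $1/|t_\pm|$. So $t$ has conditional mean zero. The conditional average of the observable is

$$
\mathcal G=\frac{t_+\Psi_\omega(t_-)-t_-\Psi_\omega(t_+)}{t_+-t_-}.
$$

In terms of divided differences, $\partial\mathcal G/\partial t_\pm=-t_\mp\Psi_\omega[t_-,t_+,t_\pm]$. Moreover,

$$
t_+t_-=-q,\qquad\frac{\partial t_\pm}{\partial q}=\pm\frac{t_\pm^2}{q(t_+-t_-)}.
$$

It follows that $|\partial_q\mathcal G|\le\frac12\sup|\Psi_\omega''|$.

At $c=1$ we have $\partial_cq=2/\Gamma^4$. The mean of $|\bar\omega+\omega\Delta_0|^{-2}$ is $(1-\Delta_0^2)^{-1}\le1/\nu_1$. Since (3.2) is affine in $t$, we obtain

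$$
|\mathcal D|\le C\,\mathbb E_\phi\frac{\max_k|E_k|^2}{\nu_1\Gamma^4}.
\tag{3.3}
$$

**Step 3: a formula for $E_k$.** Let $\wedge$ denote the determinant on $\mathbb C^2$, and consider the alternating form

$$
\Omega(Y,\tilde Y)=\eta'\wedge\tilde\eta+\eta\wedge\tilde\eta'-\bar\kappa\,\eta\wedge\tilde\eta-\kappa\,\eta'\wedge\tilde\eta'.
$$

On the standard basis of the graph of $S_k$ it takes the value $E_k$. By the choice of $\kappa$, it vanishes on $\Lambda_0$ and on $\Lambda_0^\perp$. Hence

$$
\Omega(Y,\tilde Y)=B\xi'\wedge\tilde\xi+\xi\wedge B\tilde\xi'
$$

for some matrix $B$, and

$$
E_k=\frac{\sqrt{\nu_1\nu_2}\ \operatorname{tr}(BZ_k)}{\det(1+sZ_k)}.
\tag{3.4}
$$

The graph of a small matrix $Z$ corresponds to $S=S_0+VDZD+O(Z^2)$. Comparing first-order terms gives

$$
B=\frac{D(V-\kappa\operatorname{adj}s)D}{\det D}=\begin{pmatrix}\tilde u&v\\-\bar v&\bar{\tilde u}\end{pmatrix},
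$$

where

$$
\tilde u=\sqrt{l_+}\operatorname{Re}u+i\sqrt{l_-}\operatorname{Im}u,\qquad l_\pm=\frac{\nu_1\nu_2}{(1\pm\Delta_0)^2}.
$$

Also $\det B=1-\kappa(b_0-\kappa\Delta_0)=\Gamma^2$. Thus $B/\Gamma$ is unitary, and

$$
\Gamma^2=l_+(\operatorname{Re}u)^2+l_-(\operatorname{Im}u)^2+|v|^2.
\tag{3.5}
$$

Combining (3.3) and (3.4) yields

$$
|\mathcal D|\le C\,\nu_2\,\mathbb E_\phi\big(\Gamma^{-2}\big)\cdot\sup_{\phi,k}\frac{|\operatorname{tr}(BZ_k)|^2}{\Gamma^2}.
\tag{3.6}
$$

**Step 4: the average over $\phi$.** Let $N$ be the matrix of $\sigma_3$ in our basis, and put $N^\pm=\frac12(N\pm V^*NV)$. These matrices are Hermitian and traceless.

Changing $\phi$ replaces $V$ by $V\cos\phi+V'\sin\phi$, where $V'=iNV\in\mathrm{SU}(2)$ has first row $(u',v')$. From $iN=V'V^*$ and $iV^*NV=V^*V'$ we find

$$
|N^-_{11}|=|\operatorname{Im}(v'\bar v)|,\qquad|N^-_{12}|=|v'\operatorname{Im}u-v\operatorname{Im}u'|,
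$$

$$
|N^+_{11}|=|\operatorname{Im}(u'\bar u)|,\qquad|N^+_{12}|=|v'\operatorname{Re}u-v\operatorname{Re}u'|.
$$

By (3.5), $\Gamma^2$ is a positive quadratic form in $(\cos\phi,\sin\phi)$. By the Cauchy–Binet formula its determinant is

$$
Q=|N^-_{11}|^2+l_-|N^-_{12}|^2+l_+|N^+_{12}|^2+l_+l_-|N^+_{11}|^2,
$$

and $\mathbb E_\phi\Gamma^{-2}=Q^{-1/2}$.

Now group the coordinates (3.1) into the pairs $(\xi_l,\xi_l')$, and set

$$
O_l=\nu_l^{-1/2}\begin{pmatrix}1&-s_l\\-s_l&1\end{pmatrix}.
$$

The $(k,l)$ block of $\sigma$ is $N^+_{kl}O_kO_l^{-1}+N^-_{kl}O_k\sigma_3O_l^{-1}$. Therefore

$$
K\le C\Big(\frac{|N^-_{11}|}{\nu_2}+\frac{|N^-_{12}|}{\sqrt{\nu_1\nu_2}}+\sqrt{\frac{\nu_1}{\nu_2}}\,|N^+_{12}|+|N^+_{11}|\Big)\le\frac{C\sqrt Q}{\nu_2}.
$$

The last step uses $l_+\ge\nu_1\nu_2/4$ and $l_-\ge\nu_2/\nu_1$. Hence $\nu_2\mathbb E_\phi\Gamma^{-2}\le C/K$. Since $B/\Gamma$ is unitary, (3.6) now proves (i).

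**Step 5: the refined bound.** By (i), we may assume that $\gamma M^2$ is smaller than a suitable constant. It is enough to show that $|\operatorname{tr}(BZ_k)|\le C\gamma M^4\Gamma$.

Rotate $\xi$ and $\xi'$ by unitary matrices so that $\Xi=(e_2,e_2)/\sqrt2$. The matrix $B/\Gamma$ remains unitary, and so $|B_{11}|=|B_{22}|$.

Let $\Pi_k=G_k\Lambda_k$. The hypothesis on $\Pi_k^\perp$ says that $\Xi$ lies within distance $\gamma$ of $\Pi_k$. Together with the hypothesis on $\Pi_k$, it shows that $\Pi_k$ has an orthonormal basis of the form

$$
\Xi+O(\gamma),\qquad(\rho_ke_1,\rho'_ke_1)+O(\gamma).
$$

On this basis,

$$
|\Omega|=\tfrac1{\sqrt2}\,|B_{22}\rho_k+B_{11}\rho'_k|+O(\gamma\Gamma),
\tag{3.7}
$$

and the Gram matrix of $[\cdot,\cdot]$ is $\operatorname{diag}(0,|\rho_k|^2-|\rho_k'|^2)+O(\gamma)$.

On $\Lambda_0$, the quantity $[\sigma Y,Y]$ has opposite signs when $\eta$ is taken to be the two eigenvectors of $\sigma_3$. So it vanishes at some unit vector $Y\in\Lambda_0$. For this vector $[G_0Y,G_0Y]\ge1$ and $\|G_0Y\|\le M$. It follows that

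$$
|\rho_0|^2-|\rho_0'|^2\ge\frac1{2M^2}.
$$

The form $\Omega$ is invariant under each $G_k$, because each of its terms pairs a component at rod $1$ with a component at rod $2$. In particular, $\Omega$ vanishes on $\Pi_0$. Then (3.7) with $k=0$ gives $|B_{11}|\le C\gamma M^2\Gamma$.

Insert this bound into (3.7) for general $k$, and return from $\Pi_k$ to $\Lambda_k$. This costs a further factor $CM^2$, which proves the claim. ∎

## 4. Response to a single coupling

We now use integrability in two ways. It gives $K\ge1/(Cd)$, and it provides the vector $\Xi$ of Proposition 3.1(ii). The first fact alone would leave a contribution of order one from every dyadic scale. The second produces a power gain, provided the rods leave enough empty space.

Let $\mathcal E$ be the union of the rods $[x_j,x_j+y]$ over all $j\in\mathbb Z$. For $0<\vartheta<1$ and $r>0$, we call $x$ *$(\vartheta,r)$-porous at $j$* if

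$$
\int_{r<|t|<1,\ x_j+t\notin\mathcal E}\frac{dt}{|t|}\ \ge\ \vartheta\log\frac1r-\frac1\vartheta.
$$

This condition holds automatically when $r\ge1$.

### 4.1 A distinguished solution

Assume that $d\le1/4$ and $n\ge3$. We look for a $(1,\dots,1)$-solution $\varphi$ with $h_\varphi(\infty)=0$.

Write $f_\varphi=P/\prod_k(u-\alpha_k)$. The condition at infinity means that $\deg P\le n-2$. The remaining $n-2$ conditions read $P(\alpha_j)=\text{const}_j\,e^{i\theta_j}P(\beta_j)$ for $j\ge3$. Cramer's rule and the Vandermonde determinant give the solution

$$
P(u)=\prod_{j\ge3}(u-\alpha_j)\sum_{J\subset\{3,\dots,n\}}P_J\prod_{j\in J}e^{i\theta_j}\frac{u-\beta_j}{u-\alpha_j},\qquad P_\emptyset=1.
\tag{4.1}
$$

The coefficients $P_J$ do not depend on $u$ or $\theta$. This solution is non-zero for almost all $\theta$, and we rescale it so that

$$
\sum_j(\beta_j-\alpha_j)|\varphi'_j|^2=1.
\tag{4.2}
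$$

Introduce

$$
X=Y_\varphi,\qquad\hat\sigma=\tfrac12(\alpha_1-\alpha_2)\sigma,\qquad M=1+\|\hat\sigma\|,\qquad\gamma_0=d+\max_\pm h_\varphi(\pm i).
$$

In what follows, $z$ denotes one of the points $z^{(k)}$ or $1/\bar z^{(k)}$. For such a point,

$$
|1-z_j|\le Cy,\qquad|z_j-z_1|\le Cy(|x_j|+y).
$$

By (2.2), every $z$-solution $\psi$ satisfies

$$
y\,|\psi'|^2\le C\|Y_\psi\|^2.
\tag{4.3}
$$

**Lemma 4.1.** *We have $[X,X]=0$, $[\hat\sigma X,X]=1$ and $M^{-1/2}\le\|X\|\le C$. Moreover, $M$ is comparable to $dK$, and*

$$
y\sum_j(|x_j|+y)^2|\varphi'_j|^2\le C\gamma_0^2.
\tag{4.4}
$$

*Proof.* The first identity is (2.2). The second follows from (2.3) at $u=\infty$, together with (4.2).

By (2.2), (4.2), (4.3) and the Cauchy–Schwarz inequality, $|[X,Y]|\le C\|Y\|$ on $\Lambda_0$ and on $\Lambda_0^\perp$. Hence $\|X\|\le C$. The inequality $1\le\|\hat\sigma\|\|X\|^2$ then gives the lower bound for $\|X\|$. It also gives $\|\hat\sigma\|\ge1/C$, so $M$ is comparable to $dK$.

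For (4.4), combine (2.3) at $u=\infty$ and at $u=i$. Put $\chi(t)=t-\operatorname{Re}\chi_i(t)=t^3/(1+t^2)$. Then

$$
\sum_j\big(\chi(\beta_j)-\chi(\alpha_j)\big)|\varphi'_j|^2\le h_\varphi(i)h_\varphi(-i)+\frac{\chi(\alpha_1)-\chi(\alpha_2)}{\alpha_1-\alpha_2}\le C\gamma_0^2.
$$

Since $\chi'(t)\ge t^2/(1+t^2)$, the $j$th coefficient on the left is at least $y(|x_j|+y)^2/C$. ∎

**Lemma 4.2.** *For each $\vartheta$ there are $p\in(0,1/7]$ and $\delta\in(0,p]$ with the following property. If $d\le r\le1$ and $x$ is $(\vartheta,r)$-porous at $1$, then $\mathbb E\gamma_0^p\le Cr^\delta$.*

*Proof.* On the real line $|\chi_{ir}'|\le1$. Hence (2.3), (4.2) and Lemma 4.1 give $h_\varphi(ir)h_\varphi(-ir)\le2$. So one of the two numbers $h_\varphi(\pm ir)$ is at most $\sqrt2$. It suffices to estimate the four ratios $h_\varphi(u)/h_\varphi(u')$ with $u=\pm i$ and $u'=\pm ir$.

By (4.1), such a ratio is at most $Cr$ times a ratio of the form appearing in Lemma 1.1, with

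$$
\mu_j=\int_{\alpha_j}^{\beta_j}\Big(\frac1{t-u}-\frac1{t-u'}\Big)dt,\qquad j\ge3.
$$

The factor $Cr$ comes from the remaining factor $|u|\prod_{j=1,2}|(u-\alpha_j)(u-\beta_j)|^{-1/2}$ of $h_\varphi(u)$.

We have $\sum|\operatorname{Im}\mu_j|\le2\pi$. The real part of the integrand is bounded in modulus by $\min(|t|/r^2,\,1/|t|,\,1/|t|^3)$. Porosity therefore gives

$$
\sum_j|\operatorname{Re}\mu_j|\le(2-\vartheta)\log\frac1r+C.
$$

Choose $p\le1/7$ so small that $k_p(1-\vartheta/2)<1$. Lemma 1.1 proves the claim with $\delta=p\big(1-k_p(1-\vartheta/2)\big)$. ∎

### 4.2 The key estimate

**Lemma 4.3.** *Put $\varkappa(z)=(1-z_1)/y$. For every $z$-solution $\psi$ with boundary vector $Y$,*

$$
\big|[X,(1-\varkappa(z)\hat\sigma)Y]\big|\le CM\gamma_0\|Y\|.
$$

*Proof.* First apply (2.3) at $u=i$ to two $z$-solutions $\psi$ and $\tilde\psi$. The coefficients in the first sum are $O(y)$, and $\chi_i(\alpha_j)=O(d)$ for $j=1,2$. Since $|[Y,\tilde Y]_j|\le K\|Y\|\|\tilde Y\|$, the bound (4.3) gives

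$$
h_\psi(i)\,h_{\tilde\psi}(-i)\le CM\|Y_\psi\|\|Y_{\tilde\psi}\|.
$$

We can therefore choose $u\in\{i,-i\}$ so that $h_\psi(\bar u)\le C\sqrt M\|Y_\psi\|$ for all $z$-solutions $\psi$.

Next pair $\varphi$ with $\psi$, and let $I=\sum_j\varphi'_j\bar\psi'_j$. By (4.3) and (4.4),

$$
y\sum_j(|x_j|+y)|\varphi'_j||\psi'_j|\le C\gamma_0\|Y\|.
$$

Hence (2.2) becomes

$$
[X,Y]=\overline{\varkappa(z)}\,yI+O(\gamma_0\|Y\|).
$$

In (2.3) we have

$$
\chi_u(\beta_j)-\bar z_j\chi_u(\alpha_j)=y+O\big(y(|x_j|+y)\big).
$$

In case (R) this uses $\chi_{\pm i}(\tan x)=e^{\mp ix}\sin x$. For $j=1,2$ we also have $\chi_u(\alpha_j)=\alpha_j+O(d^2)$. By our choice of $u$, (2.3) becomes

$$
yI=[X,\hat\sigma Y]+O(M\gamma_0\|Y\|).
$$

Eliminating $I$ proves the lemma. ∎

**Proposition 4.4.** *Let $x$ be an interior point of $\mathcal A_n$, and let the rods $j$ and $k$ have distance $d$. If $x$ is $(\vartheta,r)$-porous at $j$ for some $r\ge d$, then*

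$$
\Big|c_{jk}\frac{\partial F_n}{\partial c_{jk}}\Big|\le C\,d\,r^{\delta},
$$

*where $\delta\in(0,1)$ depends only on $\vartheta$.*

*Proof.* If $d>1/4$, use Proposition 3.1(i) and $K\ge1$. If $d\le1/4$ and $r>1$, use Proposition 3.1(i) and Lemma 4.1.

In the remaining case put $\varkappa_l=\varkappa(z^{(l)})$ and $G_l=\exp(-\varkappa_l\hat\sigma)$. Since $\hat\sigma^2$ is a scalar of size $O(d^2)$,

$$
G_l=1-\varkappa_l\hat\sigma+O(d^2M),\qquad\|G_l^{\pm1}\|\le CM.
$$

Furthermore,

$$
(G_l\Lambda_l)^\perp=\exp(\bar\varkappa_l\hat\sigma)\Lambda_l^\perp,\qquad\varkappa(1/\bar z^{(l)})=-\bar\varkappa_l+O(y).
$$

Lemmas 4.1 and 4.3 show that $\Xi=X/\|X\|$ satisfies the hypothesis of Proposition 3.1(ii), with $\gamma=CM^3\gamma_0$. Combining both parts of that proposition and using $p\le1/7$, we get

$$
|\mathcal D|\le\frac{Cd}M\min\{1,(M^7\gamma_0)^2\}\le C\,d\,\gamma_0^{\,p}.
$$

Now average over $\theta_3,\dots,\theta_n$ and apply Lemma 4.2. ∎

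## 5. Continuity of the torus averages

We can now state and prove the main result.

**Theorem 5.1.** *In either case (S) or (R), fix $0<a<1$ and $\eta>0$. There is $\delta_0>0$ such that, for every local observable,*

$$
|F_n(x)-F_n(x')|\le C\Big(\max_j|x_j-x_j'|+\frac1n\Big)^{\delta_0}
$$

*for all $n$, all $x\in\mathcal A_n$, and all $x'\in\mathcal A_n$ with $x'_{j+1}-x'_j\ge(1+\eta)y$ for every $j$.*

*Proof.* Denote the expression in parentheses by $\varepsilon$. We may assume that $\varepsilon$ is small, that $\eta\le1$, and that $x$ is an interior point. Let

$$
g_k=x_{k+1}-x_k-y
$$

be the lengths of the gaps between the rods. The configuration $x$ may contain long stretches of almost touching rods. We therefore collect some empty space, spread it out scale by scale, and only then move to $x'$.

**Step 1: the path.** Put $b=\eta y/8$ and $\ell_0=4\varepsilon/(\eta y)$. Any $\ell\ge\ell_0$ consecutive gaps have total length at least $\ell\eta y-2\varepsilon\ge4b\ell$.

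The *blocks of level $s$* are the index sets

$$
\{k\mid\lfloor(\nu-1)n2^{-s}\rfloor<k\le\lfloor\nu n2^{-s}\rfloor\},\qquad\nu=1,\dots,2^s.
$$

Let $s_0$ be the last level at which all blocks have at least $\ell_0$ elements. Then $2^{-s_0}$ is comparable to $\varepsilon$. Let $s_1$ be the first level with $2^{s_1}\ge n$.

Define $b^s_k=b|\mathcal B|$ if $k$ is the last index of a block $\mathcal B$ of level $s$, and $b^s_k=0$ otherwise. Note that $b_k^{s_1}=b$ for all $k$.

Call an index $k$ *good* if $g_k+\dots+g_{k+\ell-1}\ge b\ell$ for every $\ell\ge1$. Consider a block $\mathcal B$ of level $s_0$. Going from left to right, we can cover its other indices by disjoint intervals that start in $\mathcal B$, are shorter than $\ell_0$, and have mean gap below $b$. These indices therefore carry gaps of total length at most $2b|\mathcal B|$. The good indices carry at least $2b|\mathcal B|$.

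Hence there is a sequence $g^*$, supported on good indices, such that $0\le g^*\le g/2$ and $\sum_{k\in\mathcal B}g^*_k=b|\mathcal B|$ for each block $\mathcal B$ of level $s_0$.

Let $x^s$ be the configuration with gaps $g-g^*+b^s$ and first coordinate $x_1$. Our path is the polygon

$$
x\to x^{s_0}\to x^{s_0+1}\to\dots\to x^{s_1}\to x'.
$$

Each segment is parametrised by $[0,1]$. We assign the scale $r=\varepsilon$ to the first and last segments, and the scale $r=2^{-s}$ to the segment $x^s\to x^{s+1}$. On every segment,

$$
|\dot x_j|\le Cr,\qquad r\ge y/C.
$$

**Step 2: porosity.** Suppose that, for every $\ell$, the $\ell$ gaps following rod $j$ have total length at least $b\ell/2-Cr'$, where $r'\ge y/C$. Then the uncovered part of $[x_j,x_j+t]$ has measure at least $t/C-Cr'$. Integration by parts shows that the configuration is $(\vartheta,r'')$-porous at $j$ for all $r''\ge r'$, with $\vartheta=\vartheta(a,\eta)$.

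Write $D_{j\ell}=x_{j+\ell}-x_j\ge\ell y$ along the path. The criterion gives the following.

* On every segment, the configuration is porous at $j$ on the scale $r_{j\ell}=\max(D_{j\ell},r)$.
* On the last segment we may take $r_{j\ell}=D_{j\ell}$. The same is true on the first segment if one of the indices $j,\dots,j+\ell-1$ is good. In these two situations, $D_{j\ell}-y\ge D_{j\ell}/C$.

**Step 3: summation.** For two rods at distance $d$, the derivative of $\log c_{jk}$ with respect to $d$ is at most $Cy^2/(d^2(d-y))$ in modulus. By Corollary 1.2 and Proposition 4.4,

$$
|\dot F_n|\le Cr+C\sum_{j=1}^n\sum_{\ell=1}^{n-1}\frac{y^2\,|\dot D_{j\ell}|\,r_{j\ell}^\delta}{D_{j\ell}(D_{j\ell}-y)}.
\tag{5.1}
$$

The terms with $\ell\ge\max(2,r/y)$ contribute at most

$$
Cny^2r\sum_{\ell\ge r/y}(\ell y)^{\delta-2}\le Cr^\delta.
$$

For the remaining terms we have $\ell\le Cr/y$, and $\dot D_{j\ell}$ is a sum of $\ell$ gap velocities. We split them into two groups.

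First consider the last segment, together with the part $-g^*$ of the gap velocities on the first segment. The moduli of these velocities sum to at most $2\pi$. Each gap occurs in $\ell$ of the $D_{j\ell}$. By Step 2, the contribution is at most

$$
C\sum_{\ell\le Cr/y}\ell y^2(\ell y)^{\delta-2}\le Cr^\delta.
$$

What remains comes from the sequences $b^s$. It involves at most $C/r$ gaps, and hence at most $C\ell/r$ values of $j$ for each $\ell$. On the middle segments $D_{j\ell}$ is monotone. On the first segment, $D_{j\ell}$ is at least $\ell y$ plus the length inserted so far. In both cases, for $\ell\ge2$, the integral of one term is at most

$$
Cy^2\int_{\ell y}^\infty\max(D,r)^\delta\frac{dD}{D^2}\le\frac{Cyr^\delta}\ell.
$$

These terms again sum to at most $Cr^\delta$.

For $\ell=1$ the same bound applies as long as $D_{j1}\ge2y$. Where $D_{j1}<2y$, we integrate directly in $c=c_{j,j+1}$ and use (2.5) together with Proposition 4.4. Each of the $O(1/r)$ gaps then contributes at most

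$$
C\int_0^1\min\Big(n^2,\frac{yr^\delta}c\Big)dc\le Cyr^\delta\log n.
$$

Since $r\ge y/C$, their total is at most $Cn^{-\delta}\log n$.

Thus $F_n$ changes by at most $C(r^\delta+n^{-\delta}\log n)$ along a segment of scale $r$. There are $O(\log n)$ segments, and the scales of the middle ones decrease geometrically. The total change is at most

$$
C(\varepsilon^\delta+n^{-\delta}\log^2n)\le C\varepsilon^{\delta/2}.\qquad∎
$$

## 6. Applications

### 6.1 The thermodynamic limit of a torus

The actions are at least $y$ apart, so any limiting density $\rho$ satisfies $\pi a\rho\le1$. We call a probability density $\rho$ on $[0,\pi]$ *admissible* if $\rho>0$ almost everywhere and $\pi a\|\rho\|_\infty<1$. In case (S), any bounded interval of actions can be brought to $[0,\pi]$ by a rescaling and a Galilei boost.

**Theorem 6.1.** *In either case (S) or (R), let $x^{(n)}\in\mathcal A_n\cap[0,\pi]^n$ be any sequence whose empirical measures converge weakly to an admissible density $\rho$. For any real test functions $v_1,\dots,v_N$, the point processes $\mathcal X_n[v_1],\dots,\mathcal X_n[v_N]$ converge jointly in distribution. The limit is the same for all such sequences with the given $a$ and $\rho$.*

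*Proof.* Let $\mathcal Q$ be the quantile function of $\rho$, which is continuous, and put $\bar x^{(n)}_j=\mathcal Q(j/n)$. This configuration satisfies the gap condition of Theorem 5.1, and $\max_j|x_j^{(n)}-\bar x_j^{(n)}|\to0$. Hence

$$
F_n(x^{(n)})-F_n(\bar x^{(n)})\to0.
$$

Next we compare different particle numbers. Cut each rod of $x\in\mathcal A_n$ into $n'$ equal pieces, obtaining $\hat x\in\mathcal A_{nn'}$. Adjacent pieces have coupling $0$, so only unions of whole rods contribute to (1.1). The product of the couplings between the pieces of rods $j$ and $k$ telescopes to $c_{jk}$. Thus

$$
\tau_{\hat x}(\hat w)=\tau_x(w),
$$

where $-w_j$ is the product of the $-\hat w_l$ over the pieces of rod $j$. In (1.2) this replaces $\zeta(x_j)$ by its mean over the pieces. Corollary 1.2 gives $|F_{nn'}(\hat x)-F_n(x)|\le C/n$.

Take $x=\bar x^{(n)}$ and apply Theorem 5.1 to $\hat x$ and $\bar x^{(nn')}$. We find that

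$$
F_n(\bar x^{(n)})-F_{nn'}(\bar x^{(nn')})\to0\qquad(n\to\infty),
$$

uniformly in $n'$. Exchanging $n$ and $n'$ shows that $F_n(\bar x^{(n)})$ is a Cauchy sequence. The logarithms in (1.3) are tight by Corollary 1.2. They therefore converge jointly in distribution, to a limit determined by $a$ and $\rho$.

Finally, for real $u$, the product formula for the sine gives

$$
\log\Big|\frac{T[v-u+2i]}{T[v-u+i]}\Big|=-\pi+\sum_{\lambda\in\mathcal X_n[v]}k(\lambda-u),\qquad k(t)=\frac12\log\frac{t^2+4}{t^2+1}.
$$

The Fourier transform of $k$ is $\pi(e^{-|\omega|}-e^{-2|\omega|})/|\omega|$, which has no zeros. By Wiener's theorem, the translates of $k$ span a dense subspace of $L^1(\mathbb R)$.

Since the intensity is $1$, we have $\mathbb E|\sum_\lambda f(\lambda)|\le\|f\|_1$. The joint convergence in distribution therefore extends to all linear statistics with $f\in L^1$. This implies convergence of the point processes. ∎

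### 6.2 Equivalence of ensembles

Let $V$ be a continuous function on $[0,\pi]$, periodic in case (R). The generalised Gibbs ensemble with potential $V$ is the probability measure proportional to

$$
e^{-\sum_jV(x_j)}\,dx\,d\theta.
\tag{6.1}
$$

In case (S) the rods are confined to $[0,\pi]$. In case (R) they lie on the circle $\mathbb R/\pi\mathbb Z$.

**Corollary 6.2.** *Let $\rho$ be the probability density determined by*

$$
V+\log\frac{\pi a\rho}{1-\pi a\rho}+\frac1{1-\pi a\rho}=\mathrm{const}.
\tag{6.2}
$$

*Under (6.1), the processes $\mathcal X_n[v]$ converge jointly in distribution. The limit coincides with the limit along every sequence of tori in Theorem 6.1 with action density $\rho$.*

*Proof.* Under (6.1) the actions form a hard-rod gas in the external potential $V$, as in [15]. Under Lebesgue measure, the variables $x_j-jy$ are ordered independent uniform variables. On the circle this description changes only by a boundary constraint, which affects the volume by a bounded factor.

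By the theorems of Sanov and Varadhan, the empirical measure concentrates on the minimisers of

$$
\int\rho\Big(V+\log\frac{\pi a\rho}{1-\pi a\rho}\Big)dx.
$$

This functional is strictly convex. Its minimiser is the solution of (6.2), which is continuous and admissible. Now condition on $x$ and apply Theorem 6.1. ∎

### 6.3 The Ruijsenaars–Schneider ensemble

**Theorem 6.3.** *Let $0<a<1$, and rescale the eigenphases of the matrix (0.1) to unit mean spacing. As $n\to\infty$, the following hold.*

1. *The eigenphases converge in distribution to the stationary renewal process with spacing density (0.2).*
2. *All joint moments of the numbers of eigenphases in bounded intervals converge. In particular, the level compressibility is*
$$
\lim_{s\to\infty}\lim_{n\to\infty}\frac{\operatorname{Var}\#\{\text{eigenphases in }[0,s]\}}s=(1-a)^2.
$$
3. *The empirical distribution of the $n$ spacings of a single matrix converges to (0.2) in probability.*

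*Proof.* Take case (R) with $x'_j=\pi j/n$. Then $W_j^\pm=\sin(ny)/(n\sin y)$. Hence $L(x',\theta)$ agrees with (0.1) up to diagonal conjugation and a scalar phase. Also $x'_{j+1}-x_j'=y/a$, so $x'$ satisfies the gap condition of Theorem 5.1.

For comparison, let $x$ be uniformly distributed on $\{x\in\mathcal A_n\mid x_1=0\}$. Together with $\theta$, this gives the Liouville measure on $\mathbb{CP}^{n-1}$ and an independent uniform scalar phase. A toric moment map sends Liouville measure to uniform measure on its polytope. By Section 1.1, the rescaled spacings are therefore uniform on the simplex

$$
\Big\{s_k\ge a,\ \sum_ks_k=n\Big\}.
$$

This is the observation of [3, 4]. The corresponding point process converges to the stated renewal process. Since the empirical measure of $x$ converges in probability to the constant density, Theorem 6.1 proves the first claim.

All spacings are at least $a$, so the number of points in a bounded interval is uniformly bounded. This gives convergence of moments. For a renewal process of unit intensity, the compressibility equals the variance of one spacing, which here is $(1-a)^2$.

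For the last claim, fix a matrix and rotate its spectrum by a uniform angle. This defines a stationary law $\mathcal P_\theta$ on the compact space of configurations with spacings at least $a$. The mean of $\mathcal P_\theta$ converges to the renewal law. That law is ergodic, and hence extremal among stationary laws. It follows that $\mathcal P_\theta$ converges to it in probability.

The empirical spacing distribution is the Palm spacing distribution of $\mathcal P_\theta$. Its integral against a compactly supported continuous function depends continuously on $\mathcal P_\theta$. Since (0.2) is a probability density, the third claim follows. ∎

**Remark 6.4.** In the comparison above, $\mathbb E\max_j|x_j-x'_j|=O(n^{-1/2})$. By Theorem 5.1, the averages (1.3) for equally spaced and for random positions differ by $O(n^{-\delta_0/2})$.

## 7. Discussion

We have shown that, for the Sutherland and compactified RS systems, the microscopic particle statistics on a large Liouville torus depend only on the macroscopic density of its actions. No assumption is made about their fine structure. This justifies the use of generalised Gibbs ensembles for prescribed tori. It also proves that the picket-fence approximation of [3, 4] gives the exact local statistics of the RS ensemble throughout Ruijsenaars's range $0<a<1$.

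Several questions remain open.

* **Larger couplings.** Our proof does not cover $a>1$. For fixed non-integer $a>1$ and large $n$, these are the type (ii) couplings of Fehér and Kluck [7]. The rods then overlap and cover the circle, and the positivity behind (4.2) is lost. For the same reason we do not cover the quantum maps of [8], where $y$ is fixed.
* **Other action densities.** We assumed that the limiting density has bounded support and stays below saturation. Thermal states of the Sutherland gas have unbounded actions and would need an additional estimate of the tails.
* **The exponent.** The value of $\delta_0$ given by our proof is small, and we do not know the optimal one.

It would also be interesting to treat the $\mathrm{BC}_n$ Sutherland system in the same way, using the dual Lax matrix described in [9, Chapter 2].

## Appendix. Proof of Lemma 1.1

We remove the shifts $\mu_j$ one at a time, keeping the other variables fixed. It therefore suffices to estimate the logarithmic derivative, with respect to $\mu$, of

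$$
\mathbb E\Big|\frac{Ae^{-\mu/2}+Be^{\mu/2}w}{A'+B'w}\Big|^p,\qquad(A',B')\ne(0,0).
$$

By continuity, we may assume that the numerator has a zero on the unit circle for at most one value of $\mu$ on the segment considered.

After replacing $w$ by $\bar w$ if necessary, the integrand at a given $\mu$ is a constant multiple of

$$
W=\Big|\frac{1-uw}{1-vw}\Big|^p,\qquad|u|<1,\quad|v|\le1.
$$

Its logarithmic differential is $\pm\frac p2\operatorname{Re}(\mathcal K\,d\mu)$, where $\mathcal K=(1+uw)/(1-uw)$. Jensen's inequality gives $\mathbb EW\ge1$. It remains to show that

$$
0\le\mathbb E(W\operatorname{Re}\mathcal K)\le k_p,\qquad|\mathbb E(W\operatorname{Im}\mathcal K)|\le C_p.
$$

The function $\operatorname{Re}\mathcal K$ is a Poisson kernel. The substitution $w=(\omega+\bar u)/(1+u\omega)$ gives

$$
\mathbb E(W\operatorname{Re}\mathcal K)=\mathbb E_\omega\Big|\frac{1-|u|^2}{1-v\bar u+(u-v)\omega}\Big|^p\le2^p\,\mathbb E_\omega|1-\omega|^{-p}=:k_p.
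$$

Here we used $|1-v\bar u|\ge\max(|u-v|,1-|u|)$. By dominated convergence, $k_p\to1$ as $p\to0$.

For the second estimate put

$$
r=|u-v|,\qquad\varrho=|1-uw|,\qquad W_0=\Big(\frac\varrho{\varrho+r}\Big)^p.
$$

By reflection symmetry, $\mathbb E(W_0\operatorname{Im}\mathcal K)=0$. We have $|\mathcal K|\le2/\varrho$. The sets $\{\varrho\le t\}$ and $\{|1-vw|\le t\}$ have measure $O(t)$.

Where $\varrho\ge2r$, we have $|W-W_0|\le Cr/\varrho$. This region contributes $O(1)$ to $\mathbb E\,|W-W_0||\mathcal K|$.

Where $\varrho<2r$, we have $|1-vw|\le3r$, and at least one of $\varrho$ and $|1-vw|$ is at least $r/2$. Hence

$$
(W+W_0)|\mathcal K|\le Cr^{-p}\varrho^{p-1}+Cr^{p-1}|1-vw|^{-p}.
$$

The integral of this bound over the region is at most $C_p$. ∎
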